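# A Recursively Accelerated Jacobi Algorithm and the Optimal Shot Scaling of Variational Quantum Parameter Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobi-type (Rotosolve) optimizers for variational quantum circuits are known to reach gradient norm $\varepsilon$ with $O(P^2/\varepsilon^4)$ measurement shots, where $P$ is the number of rotation gates. We show that the optimal exponent of $1/\varepsilon$ is three. In the first part, we accelerate the Jacobi method by measuring how the gradient changes from one move to the next. With high probability, the resulting method lowers the energy at every move and brings the largest gradient element below $\varepsilon$ in $\tilde O(P/\varepsilon^3)$ shots, for every circuit. A quadrature rule for moving all angles at once gives Euclidean gradient norm $\varepsilon$ in $\tilde O(\sqrt\chi\,P^2/\varepsilon^3)$ shots, where $\chi\le P$ counts overlapping light cones. In the second part, we construct circuits with $\chi=1$ on which every black-box optimizer needs $\tilde\Omega(P^2/\varepsilon^3)$ shots. For bounded $\chi$, this determines the shot complexity in both $P$ and $\varepsilon$ up to logarithmic factors.

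## I. Introduction

Hybrid algorithms such as the variational quantum eigensolver [1] and the quantum approximate optimization algorithm (QAOA) [2] ask a classical routine to minimize an expectation value,

$$f(\theta)=\langle 0|U^\dagger(\theta)\,\hat O\,U(\theta)|0\rangle,\qquad U(\theta)=W_Pe^{-i\theta_PG_P/2}\cdots W_1e^{-i\theta_1G_1/2}W_0 .\tag{1}$$

Here the $W_j$ are fixed unitaries, the $G_j$ are Hermitian with $G_j^2=1$, and $\|\hat O\|\le1$. The optimizer sees $f$ only through *shots*. A shot at $\theta$ returns $Y(\theta)\in[-1,1]$, whose mean given the past is $f(\theta)$. A Pauli sum $\sum_kh_k\hat P_k$ fits this model after division by $\sum_k|h_k|$, with one randomly drawn term measured per shot.

The optimizer starts from a point $\theta^0$ with $f(\theta^0)-\min f\le\Delta\le2$. We ask how many shots it needs to descend to a point with $\|\nabla f\|\le\varepsilon$. Throughout, $P\ge2$, $0<\varepsilon<1$ and $L=\ln(P/\varepsilon)$, and a tilde hides powers of $L$.

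Parrish, Iosue, Ozaeta and McMahon [3] approached this task through an analogy with Jacobi diagonalization. They reconstruct $f$ on a few angles by Fourier quadrature, minimize the reconstruction, sweep through the circuit, and extrapolate the sweeps by Anderson acceleration. Their evidence is a noiseless simulation, with convergence measured by the largest gradient element. Closely related one-gate methods appear in Refs. [4–6], and Ref. [7] optimizes the quadrature nodes.

Guarantees came later. Ding et al. [8] analyzed noisy random coordinate descent under a local Polyak–Łojasiewicz condition. Without such a condition, Pramanik and Chandra [9] obtain $O(P\Delta/\varepsilon^2)$ iterations of Rotosolve or coordinate descent, with each energy estimated to variance $\varepsilon^2/2P$. This amounts to $O(P^2\Delta/\varepsilon^4)$ shots, the best general shot bound we know of.

Two other recent results have a cubic exponent but concern different quantities. Ai et al. [10] use $\tilde O(P/\tau^3)$ shots to reach a point where no single gate can gain more than $\tau$, which bounds gradient elements only by $\sqrt{2\tau}$. Nguyen, Mukherjee and Phan [11] obtain an $\varepsilon^{-3}$ count of circuit configurations. It is derived for difference quotients of exact expectation values, so it is not a shot count.

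Lower bounds are known for approaching the ground state of a particular one-local family [12], and for one certified gate decision [10]. Both grow at most quadratically in the inverse tolerance.

Our tools come from classical stochastic optimization. Recursive gradient estimates were developed in Refs. [13,14]. Arjevani et al. [15] drove the recursion with stochastic Hessian–vector products and obtained an $\varepsilon^{-3}$ rate, and that mechanism is the source of the exponent in our upper bounds. They also proved the exponent optimal for their oracle. Their hard functions are not circuit expectation values, however, and their bound carries no factor for the dimension. Our lower bound borrows the idea of a chain of hidden directions from Ref. [16], and the quadratic dimension cost of noisy function values from Ref. [17].

In this work we give a monotone method whose cost is linear in $P$ for the convergence criterion of Ref. [3]. A light-cone quadrature rule makes the cost quadratic in $P$ for the Euclidean norm when $\chi$ is bounded (Theorem 1). We then prove that $\tilde\Omega(P^2\Delta/\varepsilon^3)$ shots are necessary for every optimizer, Jacobi+Anderson included (Theorem 2). All results are analytical.

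## II. Method Development

Section II.A builds the tomography formulae for one gate, for an arbitrary direction, for gradient differences, and for shared angles. Section II.B assembles them into an optimizer. Our angles are twice those of Ref. [3].

### A. Tomography

#### 1. One-Gate Tomography

In each angle, $f$ is a combination of $1$, $\cos\theta_i$ and $\sin\theta_i$. The three-point quadrature of Ref. [3] can be written as

$$f(\theta+te_i)=\sum_{\ell=-1}^{1}\frac{1+2\cos(t-t_\ell)}3\,f(\theta+t_\ell e_i),\qquad t_\ell=\frac{2\pi\ell}3 .\tag{2}$$

The squares of the three weights sum to one. Errors of at most $\rho$ at the nodes therefore change the curve by at most $\sqrt3\rho$, and change any predicted gain $f(\theta)-f(\theta+te_i)$ by at most $3\rho$.

With a uniformly random sign $s$, the parameter-shift rule [18] reads

$$\partial_if(\theta)=\mathbb E\big[s\,f(\theta+s\tfrac\pi2e_i)\big].\tag{3}$$

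Applying it twice gives $|\partial_i\partial_jf|\le1$. Hence $|\partial_v^2f|\le\|v\|_1^2$ for every direction $v$.

#### 2. All-Gate Directional Tomography

Along a Euclidean unit vector $v$, the function $f$ can contain frequencies as large as $\sqrt P$. We show that the effective bandwidth is much smaller when the light cones are small.

Let $S_j$ be the set of input qubits in the backward light cone of gate $j$, including the qubits on which the gate acts. Define

$$\chi=\max_j\#\{k:\ S_j\cap S_k\neq\emptyset\}\le P .$$

One layer of single-qubit rotations has $\chi=1$. A nearest-neighbor circuit of depth $d$ on a line has $\chi=O(d^2)$. The final block $W_P$ and the observable play no part in $\chi$.

**Lemma 1.** *If $\|v\|_2=1$, then $|\partial_v^kf(\theta)|\le(4k\sqrt\chi)^k$ for all $\theta$ and all $k\ge1$.*

*Proof.* Let $U_j$ be the part of the circuit before gate $j$. The operator $A_j=U_j^\dagger G_jU_j$ acts only on $S_j$. Put $C_j=(A_j-\langle0|A_j|0\rangle)/2$, so that $\|C_j\|\le1$ and $\langle0|C_j|0\rangle=0$. Up to a global phase,

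$$U(\theta+tv)|0\rangle=U(\theta)|\phi(t)\rangle,\qquad|\phi(t)\rangle=e^{-itv_PC_P}\cdots e^{-itv_1C_1}|0\rangle .$$

The quantity $\|\phi^{(k)}(0)\|^2$ is a sum over tuples $(j_1,\dots,j_{2k})$. Each term is $v_{j_1}\cdots v_{j_{2k}}$ times the expectation in $|0\rangle$ of a product of the corresponding $C_j$ in some order.

Join two positions of a tuple if their light cones intersect. If a position is isolated, the expectation factorizes and vanishes. Otherwise a minimal edge cover of this graph partitions the positions into stars, each with at least one leaf. Such a partition is specified by sending every position to its center, so there are at most $(2k)^{2k}$ of them.

Let $\Lambda$ be the $0/1$ matrix recording light-cone intersections, and let $|v|$ be the entrywise absolute value of $v$. Then $\|\Lambda\|\le\chi$, and $(\Lambda|v|)_j\le\sqrt\chi$ by Cauchy–Schwarz. Summing over the indices of a star with $\ell$ leaves gives

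$$\sum_j|v_j|\,(\Lambda|v|)_j^{\ell}\le\chi^{(\ell-1)/2}\,|v|^{\mathsf T}\Lambda|v|\le\chi^{(\ell+1)/2}.$$

Multiplying over stars and summing over partitions yields $\|\phi^{(k)}(0)\|\le(2k\sqrt\chi)^k$. Finally, apply the Leibniz rule to $f(\theta+tv)=\langle\phi(t)|U^\dagger(\theta)\hat OU(\theta)|\phi(t)\rangle$. It gives $2^k$ terms, each at most $(2k\sqrt\chi)^k$. ∎

We turn this bound into a quadrature with the interpolation formula of M. Riesz [19], known for circuits as the general parameter-shift rule [20]. Fix $r\ge1$ and put $\varphi_\ell=(2\ell-1)\pi/2r$. The numbers $[4r^2\sin^2(\varphi_\ell/2)]^{-1}$, $\ell=1,\dots,2r$, form a probability distribution. If $\ell$ is drawn from it and $\sigma=(-1)^{\ell-1}$, every trigonometric polynomial $Q$ of degree at most $r$ satisfies

$$Q'(0)=r\,\mathbb E[\sigma\,Q(\varphi_\ell)].\tag{4}$$

For a tolerance $\rho<1$, choose

$$r=\lceil\log_2(1/\rho)\rceil,\qquad h=\frac1{8e\sqrt\chi},\qquad t=h\sin\varphi_\ell,\qquad B=\frac rh .\tag{5}$$

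Let $p$ be the degree-$r$ Taylor polynomial of $t\mapsto f(\theta+tv)$. By Lemma 1 and $k!\ge(k/e)^k$, its error on $[-h,h]$ is at most $(4e\sqrt\chi\,h)^{r+1}\le\rho$. Equation (4) with $Q(\varphi)=p(h\sin\varphi)$ now gives

$$\big|\partial_vf(\theta)-B\,\mathbb E[\sigma f(\theta+tv)]\big|\le B\rho\qquad\text{for all }\theta .\tag{6}$$

For a coordinate direction $v=\pm e_j$ there is a cheaper rule. By Eq. (3), Eq. (6) holds with $B=1$, a uniform sign $\sigma$, and $t=\sigma\pi/2$.

#### 3. Gradient-Difference Tomography

Consider a move from $\theta$ to $\theta+av$. Independently draw a uniform sign $s$, a uniform $u\in[0,1]$, and a pair $(\sigma,t)$ satisfying Eq. (6). One shot gives

$$H_i=s\sigma\,Y\big(\theta+(ua+t)v+s\tfrac\pi2e_i\big)\in[-1,1].\tag{7}$$

Combine Eqs. (3) and (6) and integrate over $u$ to obtain

$$\big|\partial_if(\theta+av)-\partial_if(\theta)-aB\,\mathbb EH_i\big|\le aB\rho .\tag{8}$$

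The noise in the estimate $aBH_i$ is proportional to the step length. Subtracting two separately measured gradients would not have this property, because distinct shots share no randomness.

#### 4. QAOA Tomography

If one angle $\theta_j$ drives $d_j$ gates, then $f$ has degree at most $d_j$ in that angle. Equation (4) with $r=d_j$ expresses the derivative with respect to $d_j\theta_j$ exactly as the mean of one signed shot. In these rescaled variables it replaces Eq. (3). It again gives second derivatives bounded by one, and Eq. (8) with $B=1$ for coordinate moves.

### B. Jacobi-Type Iteration with Recursive Acceleration

There are two variants. Each keeps a running estimate $g$ of the gradient.

- **Pivot variant.** Use $\|\cdot\|=\|\cdot\|_\infty$, $\rho=\varepsilon/8$ and $B=1$. The direction is $v=-\operatorname{sign}(g_j)e_j$, where $|g_j|$ is largest, in analogy with the largest-element pivot of Jacobi diagonalization.
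- **Collective variant.** Use $\|\cdot\|=\|\cdot\|_2$, $\rho=\varepsilon/(8\sqrt P)$ and $B$ from Eq. (5). The direction is $v=-g/\|g\|_2$.

For a failure probability $\delta\in(0,1)$, set

$$J=1+\frac{8B}\varepsilon,\qquad K=\Big\lceil\frac4{\rho^2}\ln\frac{8PJ}\delta\Big\rceil,\qquad a=\frac1{BK}.$$

The method runs in epochs, each of which proceeds as follows.

1. **Refresh.** Set each $g_i$ to the average of $K$ samples of $s\,Y(\theta+s\frac\pi2e_i)$.
2. **Track.** Repeat the following up to $K$ times. If $\|g\|\le3\varepsilon/4$, go to step 3. Otherwise choose $v$, take one sample $H_i$ for every $i$, and update $\theta\leftarrow\theta+av$ and $g\leftarrow g+H/K$. After $K$ moves, begin a new epoch.
3. **Jacobi step.** Fit Eq. (2) for every gate, with $K$ shots per node. If some fit predicts a gain above $5\varepsilon/8$, move that angle to its fitted minimum and begin a new epoch. Otherwise return $\theta$.

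Anderson acceleration uses the iteration history to extrapolate the angles. Here the history supplies the gradient, so that a move costs $P$ shots instead of $PK$.

## III. Details of the Hard Test Circuits

We now construct the circuits for the lower bound. Their landscape contains a hidden chain of overlapping balls. Inside each ball, a weak slope points toward the next one. Learning a slope will cost about $P^2/\varepsilon^2$ shots, and there will be about $\Delta/\varepsilon$ of them.

### A. Parameters and Hidden Vectors

Choose absolute constants in this order: $\eta$ sufficiently small, $C_0$ sufficiently large, and $C$ sufficiently large. Constants implied by $O(\eta)$ depend on none of them. Assume

$$P\ge CL^2,\qquad C\varepsilon\sqrt L\le\Delta\le\tfrac12 .\tag{9}$$

Let $m$ be the least even integer above $C_0L$, and define

$$n=\lfloor P/m\rfloor,\quad R=\eta\sqrt m,\quad\gamma=5000\,\varepsilon R,\quad T=\lfloor\Delta/\gamma\rfloor,\quad\nu=e^{-10L}.$$

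Then $8\le T\le1/\varepsilon$ and $\gamma\le1/16$. Both $\eta^2R^2/L$ and $n/L$ can be made as large as needed.

The parameterized part of the circuit is one layer of $y$-rotations, one per qubit. It prepares $\bigotimes_i(\cos\frac{\theta_i}2|0\rangle+\sin\frac{\theta_i}2|1\rangle)$. We group $nm$ qubits into $n$ blocks of size $m$. The remaining qubits are never measured, and we drop them from the notation. Write

$$x_i=1-\cos\theta_i,\qquad y_i=\sin\theta_i,\qquad\lambda=\|x\|^2+\|y\|^2=2\sum_ix_i .$$

In this section and in Sections IV.B and IV.C, unmarked norms are Euclidean.

Let $\mathcal B$ be the $n$-dimensional space of vectors that are constant on blocks, and let $\Pi$ be the orthogonal projector onto it. Draw $w_1,\dots,w_{T+2}$ independently from the centered Gaussian on $\mathcal B$ with covariance $(R^2/n)I$, conditioned on $\|w_k\|\le2R$. Call the draw *regular* if

$$|w_j\cdot w_k-R^2\delta_{jk}|\le\eta R^2\quad\text{for all }j,k .$$

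Each condition fails with probability $e^{-\Omega(\eta^2n)}$, so the draw is regular with probability at least $1-\nu$. Define the *centers*

$$c_k=w_k+w_{k+1}\quad(k\le T+1),\qquad q_k=\tfrac12(c_k+c_{k+1})\quad(k\le T).$$

Every center $c$ has $\|c\|\le4R$. Since it is constant on blocks, $\|c\|_\infty\le4\eta$. Put $b_c=2R^2$ for the $c_k$ and $b_c=\frac32R^2$ for the $q_k$. For a regular draw, $|b_c-\|c\|^2|\le4\eta R^2$.

### B. The Measurement

The observable combines two tests.

**Symmetry test.** Accept if every block is found in its permutation-symmetric subspace. Let $S(\theta)$ be the acceptance probability. The symmetric projector commutes with a common rotation of a block, so

$$\Pi\nabla S=0 .\tag{10}$$

**Chain test.** Measure each qubit independently in the $Z$ or $X$ basis, with probability $\frac12$ each. Set $Z_i=8$ on the outcome $|1\rangle$, and $Z_i=0$ otherwise. Set $X_i=\pm2$ on the outcomes $|\pm\rangle$, and $X_i=0$ otherwise. Then $\mathbb EZ_i=2x_i$ and $\mathbb EX_i=y_i$. For each center, form

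$$D_c=\sum_iZ_i-2\,c\cdot X+b_c+\xi_c ,$$

where the $\xi_c$ are independent with the Laplace density $\frac\eta2e^{-\eta|\xi|}$.

Stage $k\in\{1,\dots,T\}$ is *open* if $D_{c_k}<\frac34R^2$. Its reward is

$$V_k=\frac12+\gamma k-\gamma\operatorname{clip}\Big(\frac{D_{q_k}+R^2}{5R^2}\Big),$$

where clip truncates to $[0,1]$. The rewards always satisfy $\frac12\le V_1\le\dots\le V_T\le\frac12+\Delta\le1$. The test returns the reward $V$ of the highest open stage, or $V=0$ if no stage is open.

A shot runs one of the two tests, chosen uniformly. It outputs a random sign whose mean is $-\frac12$ times the test result, with acceptance counted as $1$ and rejection as $0$. Thus

$$f(\theta)=-\tfrac14\big[S(\theta)+\mathbb EV\big].\tag{11}$$

This procedure is a two-outcome quantum measurement that does not depend on $\theta$. By Naimark dilation it is a fixed unitary $W_P$, acting on the qubits and one ancilla, followed by a Pauli-$Z$ measurement of the ancilla. Equation (11) is therefore an instance of Eq. (1) with $\chi=1$.

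### C. Concentration and the Starting Point

**Lemma 2.** *Fix a regular draw and any $\theta$. With probability at least $1-\nu$, all centers satisfy*

$$\big|D_c-\|y-c\|^2-\|x\|^2\big|\le5\eta(R^2+\lambda).\tag{12}$$

*This remains true if the outcome of any one qubit is frozen at any value.*

*Proof.* The mean of $D_c$ is within $4\eta R^2$ of $\|y-c\|^2+\|x\|^2$. Consider deviations of size $\eta(R^2+\lambda)/4$ in each of its three random terms.

The sum $\sum_iZ_i$ has bounded summands and variance at most $8\lambda$, so Bernstein's inequality applies. Hoeffding's inequality applies to $c\cdot X$, with $\|c\|\le4R$. The tail of $\xi_c$ is explicit. All three probabilities are $e^{-\Omega(\eta^2R^2)}$.

Freezing a qubit changes $D_c$ by at most $12\le\eta R^2/4$. A union bound over the $2T+1$ centers completes the proof. ∎

Call Eq. (12) the *typical event*. It has two consequences.

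- **(T1)** If $\lambda>9R^2$, no stage is open. Indeed, $\|y-c_k\|^2+\|x\|^2\ge(\sqrt\lambda-\|c_k\|)^2\ge\lambda/4$.
- **(T2)** If $\lambda\le9R^2$ and $\|y-c_k\|^2+\|x\|^2\le0.81R^2$, then $-R^2<D_{q_k}<3R^2$, so the clip in $V_k$ is inactive. This follows from the triangle inequality and $\|q_k-c_k\|^2=(\frac12+O(\eta))R^2$.

The starting point is $\theta^0=\arcsin c_1$, taken entrywise. There $S=1$, $y=c_1$ and $\|x\|=O(\eta)R$, so stage 1 is open on the typical event. For a regular draw it follows that

$$f(\theta^0)\le-\tfrac38+\tfrac\nu8,\qquad f(\theta^0)-\min f\le\tfrac14(\Delta+\nu)\le\Delta .\tag{13}$$

## IV. Results and Discussion

We first bound the cost of the method of Section II. We then locate the stationary points of the hard circuits, bound the cost of finding them, and compare the results.

### A. Shot Count of the Accelerated Jacobi Method

**Theorem 1.** *For every circuit of the form (1), either variant has the following properties with probability at least $1-\delta$. Every move lowers $f$. The returned point has $\|\nabla f\|\le\varepsilon$, and no change of a single angle lowers $f$ from that point by more than $\varepsilon$. The number of shots is at most $5PK(1+4B\Delta/\varepsilon)$, which is*

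$$O\Big(\frac P{\varepsilon^2}\Big(1+\frac\Delta\varepsilon\Big)\ln\frac P{\varepsilon\delta}\Big)\quad\text{for }\|\cdot\|_\infty,\qquad O\Big(\frac{P^2}{\varepsilon^2}\Big(1+\frac{\sqrt\chi\,L\Delta}\varepsilon\Big)\ln\frac P{\varepsilon\delta}\Big)\quad\text{for }\|\cdot\|_2 .$$

*Proof.* Fix an epoch and a gate $i$. By Eqs. (3) and (8), the error $g_i-\partial_if(\theta)$ is a martingale plus a bias of at most $K\cdot aB\rho=\rho$. The martingale has at most $2K$ increments, each lying conditionally in an interval of length $2/K$. By the maximal Azuma–Hoeffding inequality, its modulus ever exceeds $\rho$ with probability at most $2e^{-K\rho^2/4}$. The same bound holds for the error of each of the $3P$ averages in step 3.

A union bound over the first $\lfloor J\rfloor$ epochs leaves a failure probability of at most $8PJe^{-K\rho^2/4}\le\delta$. Outside this failure event, $\|g-\nabla f\|\le\varepsilon/4$ throughout those epochs.

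A tracking move has $v\cdot g=-\|g\|<-3\varepsilon/4$, and hence $\partial_vf\le-\varepsilon/2$. In both variants $\|v\|_1^2\le\varepsilon^2/(64\rho^2)$ and $a\le\rho^2/4$. Therefore

$$f(\theta+av)-f(\theta)\le-\frac{a\varepsilon}2+\frac{a^2}2\|v\|_1^2\le-\frac{a\varepsilon}4 .$$

An epoch with $K$ tracking moves thus gains at least $\varepsilon/(4B)$. A Jacobi move gains at least $5\varepsilon/8-3\rho\ge\varepsilon/4$. The method consequently returns within $1+4B\Delta/\varepsilon\le J$ epochs, each costing at most $5PK$ shots.

On return, $\|\nabla f\|\le3\varepsilon/4+\varepsilon/4$, and every one-gate gain is at most $5\varepsilon/8+3\rho\le\varepsilon$. ∎

For shared angles, use Section II.A.4 in the pivot variant and replace step 3 by an immediate return. The same proof gives $\max_j|\partial_jf|/d_j\le\varepsilon$ at the same cost, with $P$ the number of distinct angles.

### B. Stationary Points of the Hard Circuits

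Fix a regular draw. We show that every nearly stationary point of low energy lies at the end of the chain. The symmetry test first rules out points at which a few angles carry much of the displacement.

**Lemma 3.** *If $S\ge\frac14$ and $\lambda\le9R^2$, then $\|x\|\le5\eta R$ and $\|y-\Pi y\|\le\eta R$.*

*Proof.* Put $z_i=(x_i,y_i)$. Qubits $i$ and $j$ pass a swap test with probability $1-\|z_i-z_j\|^2/8$. For any perfect matching of a block, its symmetric projector is dominated by the product of the pairwise symmetric projectors. Take logarithms and average over matchings, in which each pair occurs with probability $1/(m-1)$. This gives

$$\ln S\le-\sum_{\text{blocks}}\ \sum_{i<j}\frac{\|z_i-z_j\|^2}{8(m-1)}\le-\frac{\|x-\Pi x\|^2+\|y-\Pi y\|^2}8 .$$

Both norms on the right are therefore at most $\sqrt{8\ln4}\le\eta R/2$. Since $x_i\ge0$, we also have $\|\Pi x\|\le\lambda/(2\sqrt m)\le4.5\,\eta R$. ∎

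Next, a monotone function of the $D_c$ has a gradient that points away from a weighted average of the centers.

**Lemma 4.** *Let $\mathcal A$ be a set of at most four centers. Let $\Psi$ be a bounded function of $D=(D_c)_{c\in\mathcal A}$ that is nondecreasing in each argument. Put $F(\theta)=\mathbb E\Psi(D)$ and $p_c=\frac d{du}\mathbb E\Psi(D+ue_c)|_{u=0}\ge0$. Under the hypotheses of Lemma 3,*

$$\Big\|\Pi\nabla F-2\sum_cp_c(y-c)\Big\|\le O(\eta)R\sum_cp_c .$$

*Proof.* Let $\bar\Psi(d)=\mathbb E_\xi\Psi(d+\xi)$, which is continuously differentiable. For $u>0$, the difference $\bar\Psi(d+ue_c)-\bar\Psi(d)$ is the integral of a nonnegative function against the Laplace density centered at $d$. Recentering at $d'$ changes that density by a factor of at most $e^{\eta\|d-d'\|_1}$. Hence

$$0\le\partial_c\bar\Psi(d')\le e^{\eta\|d-d'\|_1}\,\partial_c\bar\Psi(d).\tag{14}$$

Write $c(i)$ for the $i$-th entry of $c$. The outcomes $0,1,\pm$ of qubit $i$ have probabilities $(1+\cos\theta_i)/4$, $(1-\cos\theta_i)/4$ and $(1\pm\sin\theta_i)/4$. They contribute $0$, $8$ and $\mp4c(i)$ to $D_c$. Let $d$ be the vector $D$ with $\xi$ and this contribution removed, and let $\zeta=(c(i))_{c\in\mathcal A}$. Then

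$$\partial_iF=\frac{\sin\theta_i}4\,\mathbb E\big[\bar\Psi(d+8\cdot\mathbf 1)-\bar\Psi(d)\big]+\frac{\cos\theta_i}4\,\mathbb E\big[\bar\Psi(d-4\zeta)-\bar\Psi(d+4\zeta)\big].$$

Write both differences as line integrals. Every point on the two segments is within $\ell_1$ distance $48$ of $D-\xi$, and $p_c=\mathbb E\,\partial_c\bar\Psi(D-\xi)$. By Eq. (14),

$$\partial_iF=2\sum_cp_c\Big[y_i-c(i)+c(i)x_i+O(\eta)\big(|y_i|+|c(i)|\big)\Big].$$

Now apply $\Pi$, and use Lemma 3 together with $\Pi c=c$, $\|c\|_\infty\le1$, $\|c\|\le4R$ and $\|y\|\le3R$. ∎

**Proposition 5.** *If $f(\theta)\le f(\theta^0)+\frac1{20}$ and $\|\nabla f(\theta)\|\le\varepsilon$, then $\lambda\le9R^2$ and $\|y-c_T\|^2\le0.8R^2$.*

*Proof.* Equations (11) and (13) give $S+\mathbb EV\ge\frac54$. Both terms are at most one, so both are at least $\frac14$. By (T1), $\lambda\le9R^2$, and Lemma 3 applies.

Call stage $j$ *shut* if $\|y-c_j\|^2>0.8R^2$, *sure* if $\|y-c_j\|^2<0.7R^2$, and *marginal* otherwise. On the typical event, sure stages are open and shut stages are not. Since $\mathbb EV\ge\frac14$, some stage is not shut. Let $k$ be the highest such stage. We suppose that $k<T$ and derive a contradiction.

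*Localization.* Nonadjacent centers $c_j$ are at distance $(2+O(\eta))R>2\sqrt{0.8}\,R$. Thus every stage other than $k$ and $k-1$ is shut. Let $\mathcal K=\{k-1,k\}$ if $k$ is marginal and stage $k-1$ exists and is not shut. Otherwise let $\mathcal K=\{k\}$.

Let $V'$ be the largest reward among stages in $\mathcal K$ that are sure or open, with $V'=0$ if there are none. Then $\Psi=-V'$ is a nondecreasing function of the $D_c$ with $c$ in

$$\mathcal A=\{q_j:\ j\in\mathcal K\}\cup\{c_j:\ j\in\mathcal K\text{ marginal}\}.$$

On the typical event $V=V'$. The derivatives of the four outcome probabilities of a qubit have total modulus at most one. The last statement of Lemma 2 therefore gives

$$\|\nabla\mathbb E(V-V')\|\le\sqrt P\,\nu .\tag{15}$$

*Geometry.* We claim that $y$ is at distance at least $R/25$ from the convex hull of $\mathcal A$. In the following three cases, lengths are in units of $R$ and hold up to $O(\eta)$.

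1. Stage $k$ is sure. Then $\mathcal A=\{q_k\}$. This point is at distance $\sqrt{0.5}$ from $c_{k+1}$, while $y$ is at distance more than $\sqrt{0.8}$ from $c_{k+1}$.
2. Stage $k$ is marginal and $c_{k-1}\notin\mathcal A$. The hull lies within $\sqrt{0.5}$ of $c_k$, while $y$ is at distance at least $\sqrt{0.7}$ from $c_k$.
3. Stages $k$ and $k-1$ are both marginal. The hull consists of the points $c_k+\alpha(c_{k-1}-c_k)+\beta(q_k-c_k)$ with $\alpha,\beta\ge0$ and $\alpha+\beta\le1$. The two edge vectors are orthogonal, with squared lengths $2$ and $\frac12$. If $\alpha\le\frac12$, the squared distance to $c_k$ is at most $2\alpha^2+\frac12(1-\alpha)^2\le\frac58$. If $\alpha\ge\frac12$, the squared distance to $c_{k-1}$ is at most $\frac52(1-\alpha)^2\le\frac58$. But $y$ is at distance at least $\sqrt{0.7}$ from both centers.

The smallest margin is $\sqrt{0.7}-\sqrt{5/8}>0.046$, which proves the claim.

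*Weights.* With probability at least $\mathbb EV-\nu\ge\frac15$, the typical event holds and $V'>0$. On that event, add a small $u>0$ to every $D_c$. By (T2), each contributing stage either ceases to be open or loses $\gamma u/(5R^2)$ of its reward, so $V'$ falls by at least this amount. On all other outcomes $V'$ does not rise. Hence $\sum_cp_c\ge\gamma/(25R^2)$.

*Conclusion.* Lemma 4 now gives

$$\|\Pi\nabla\mathbb EV'\|\ge2\Big(\frac1{25}-O(\eta)\Big)R\sum_cp_c\ge\frac\gamma{625R}=8\varepsilon .$$

With Eqs. (10), (11) and (15), this yields $\|\nabla f\|\ge2\varepsilon-\sqrt P\nu/4>\varepsilon$, a contradiction. ∎

### C. Shot Count of an Arbitrary Optimizer

A *black-box optimizer* receives $P,\varepsilon,\Delta,\theta^0$ and learns about $f$ only from shots, as in the zeroth-order model of Ref. [12]. It may be randomized and adaptive, may query anywhere, and may compute without limit.

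**Theorem 2.** *Assume Eq. (9). Suppose that a black-box optimizer uses at most $N$ shots. Suppose also that on every circuit with $\chi=1$ and $f(\theta^0)-\min f\le\Delta$ it returns, with probability at least $\frac12$, a point satisfying*

$$\|\nabla f(\theta)\|_2\le\varepsilon,\qquad f(\theta)\le f(\theta^0)+\tfrac1{20}.$$

*Then*

$$N=\Omega\Big(\frac{P^2\Delta}{\varepsilon^3L^{7/2}}\Big).$$

The energy condition is weaker than descent. Its purpose is to exclude answers on a flat plateau far above the starting energy.

*Proof.* Use the random circuit of Section III. Say that $\theta$ *touches* $w_j$ if $\lambda\le9R^2$ and $y\cdot w_j\ge R^2/20$. For a fixed $\theta$, the Gaussian tail bound gives

$$\Pr[\theta\text{ touches }w_j]\le p_0:=2e^{-n/7200},\tag{16}$$

where the factor two allows for the conditioning on $\|w_j\|\le2R$. For a regular draw,

$$\|y-c_j\|^2\le0.8R^2\ \Longrightarrow\ y\cdot w_{j+1}\ge\big(1-\sqrt{0.8}-O(\eta)\big)R^2\ge R^2/20 .\tag{17}$$

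By Proposition 5, a successful output therefore touches $w_{T+1}$. Put

$$N_0=\Big\lfloor\frac{n^2}{2\cdot10^4\,\gamma^2}\Big\rfloor,$$

and suppose that $N\le(T-1)N_0/2$. In particular, $N\le P^2/\varepsilon^3$.

*Truncated objectives.* For $1\le k\le T$, define $f_k$ by making three changes in Eq. (11). Delete the stages above $k$, remove the clip from $V_k$, and replace $V$ by zero when $\lambda>9R^2$. The reward is still that of the highest open stage.

The function $f_k$ depends only on $w_1,\dots,w_{k+2}$. The last of these vectors enters only through $q_k$ in $V_k$, so the dependence on it is affine:

$$f_k(\theta)=\alpha_k(\theta)+\beta_k(\theta)\cdot w_{k+2},\qquad\beta_k=-\frac\gamma{20R^2}\,\mathbf 1_{\lambda\le9R^2}\ \mathbb E\big[\mathbf 1_{k\text{ open}}\,X\big].$$

If $\lambda\le9R^2$ and $u$ is a unit vector, then $\mathbb E(u\cdot X)^2\le\|y\|^2+2\le16R^2$. This bounds $\|\beta_k\|$. Together with $\mathbb E(\sum_iZ_i)^2\le\lambda^2+8\lambda$, it also bounds the root mean square of $D_{q_k}+R^2$ by $50R^2$. The modified reward thus has root mean square at most $1+10\gamma\le2$. For every draw, regular or not, we obtain

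$$\|\beta_k\|\le\frac\gamma{5R},\qquad|f_k|\le\frac34 .\tag{18}$$

Suppose the draw is regular and $\theta$ touches none of $w_{k+2},\dots,w_{T+1}$. By Eq. (17), (T1) and (T2), the true and modified rewards agree on the typical event. Cauchy–Schwarz on its complement gives

$$|f(\theta)-f_k(\theta)|\le\sqrt\nu .\tag{19}$$

*A staged oracle.* Run the optimizer against an oracle that keeps a level $k$, initially $1$. If $k<T$ and a query touches $w_{k+2}$, the level increases by one. The oracle then returns a sign with mean $f_k(\theta)$, using the updated level. We treat the output as a final query.

A *skip* occurs if a query that arrives at level $k$ touches some $w_j$ with $j\ge k+3$. Those vectors are independent of the history so far. By Eq. (16), a skip occurs during the run with probability at most $(N+1)Tp_0$.

For a regular draw without a skip, Eq. (19) applies to every answer. We can therefore couple the true and staged runs so that, except with probability

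$$\nu+(N+1)Tp_0+N\sqrt\nu<\tfrac1{20},\tag{20}$$

the draw is regular, there is no skip, and the two runs coincide. In that case an output touching $w_{T+1}$ requires the oracle to have left all of the levels $1,\dots,T-1$.

*The cost of one level.* Fix $k<T$. Condition on the optimizer's random seed, on $w_1,\dots,w_{k+1}$, and on the history up to the moment level $k$ is entered. This also fixes $\theta^0$. The vector $w=w_{k+2}$ still has its prior law.

Consider an auxiliary run in which the next $N_0$ queries are all answered from $f_k$, padded with arbitrary queries if the optimizer stops. It agrees with the staged run until a query touches $w$.

An answer $Y$ multiplies the posterior density of $w$ by $(1+Yf_k(\theta))/2$, which is positive and affine in $w$ on the ball $\|w\|\le2R$. The posterior is thus a Gaussian density of covariance $(R^2/n)I$ times a log-concave function. The Brascamp–Lieb inequality [21] states that such a distribution has covariance at most $(R^2/n)I$.

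The relative entropy between random signs with means $\mu$ and $\bar\mu$ is at most $(\mu-\bar\mu)^2/(1-\bar\mu^2)$. By Eq. (18), each answer therefore adds at most

$$\frac{16}7\cdot\frac{R^2}n\cdot\frac{\gamma^2}{25R^2}\le\frac{\gamma^2}{10n}$$

to the mutual information $I$ between $w$ and the answers. In total, $I\le n/(2\cdot10^5)$.

Let $E$ be the event that one of the first $N_0+1$ auxiliary queries touches $w$. These queries are functions of the answers. Under the product of the marginal laws of $w$ and the answers, $E$ has probability at most $(N_0+1)p_0\le e^{-n/10^4}$. The data-processing inequality gives

$$\Pr[E]\cdot\frac n{10^4}\le I+\ln2,$$

so $\Pr[E]\le\frac1{10}$.

*Summing over levels.* Call a level *fast* if it is entered and then left after at most $N_0$ answers. The expected number of fast levels is at most $(T-1)/10$. To leave all $T-1$ levels within $(T-1)N_0/2$ answers, at least half of them must be fast. By Markov's inequality, this has probability at most $\frac15$.

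With Eq. (20), the overall success probability is below $\frac14$. By Eq. (13), the hypothesis of the theorem makes it at least $(1-\nu)/2$. This contradiction shows that

$$N>\frac{(T-1)N_0}2=\Omega\Big(\frac{\Delta n^2}{\gamma^3}\Big).$$

Substituting $n=\Theta(P/L)$ and $\gamma=\Theta(\varepsilon\sqrt L)$ completes the proof. ∎

### D. Global Comparison vs. Shot Count

**Corollary 6.** *Consider the task of Theorem 2.*

*(a) Under Eq. (9), its shot complexity on circuits with $\chi$ at most any fixed constant is $\tilde\Theta(P^2\Delta/\varepsilon^3)$.*

*(b) On the class of all circuits, with either gradient norm, it can be solved with $\tilde O(\mathrm{poly}(P)\,\varepsilon^{-3})$ shots. It cannot be solved with $O(\mathrm{poly}(P)\,\varepsilon^{-b})$ shots for any $b<3$.*

*Proof.* Part (a) combines the two theorems, and the upper bound in (b) follows from Theorem 1 and $\chi\le P$. For the lower bound in (b), take $\Delta=\frac12$ and $P=\lceil\ln^3(1/\varepsilon)\rceil$. A solution in either norm has $\|\nabla f\|_2\le\sqrt P\varepsilon$. Theorem 2 applies at this tolerance as $\varepsilon\to0$, and requires $\varepsilon^{-3+o(1)}$ shots. ∎

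Some lower limit on $P$, such as that in Eq. (9), is necessary. For fixed $P$, the full $3^P$-point tomography of Ref. [3] solves the problem with $O(\varepsilon^{-2})$ shots.

The table collects the bounds for $\Delta\ge\varepsilon$, with logarithms omitted.

| Method | Quantity reduced to $\varepsilon$ | Shots |
|---|---|---|
| Jacobi+Anderson [3] | largest gradient element | no bound given |
| Rotosolve, coordinate descent [9] | Euclidean gradient (root mean square) | $P^2\Delta/\varepsilon^4$ |
| Certified gate updates [10] | one-gate gain | $P/\varepsilon^3$ |
| Pivot variant | largest gradient element and one-gate gain | $P\Delta/\varepsilon^3$ |
| Collective variant | Euclidean gradient and one-gate gain | $\sqrt\chi\,P^2\Delta/\varepsilon^3$ |
| Any black-box optimizer, under Eq. (9) | Euclidean gradient | at least $P^2\Delta/\varepsilon^3$ |

Up to logarithms, the collective variant improves on the bound of Ref. [9] by a factor $1/(\varepsilon\sqrt\chi)$. For bounded $\chi$ this is a full power of $1/\varepsilon$. In that case no choice of clusters, pivot order or sequence extrapolation can gain more than further logarithms in the worst case.

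## V. Summary and Outlook

Measuring gradient differences lets a Jacobi-type optimizer descend monotonically to an $\varepsilon$-stationary point with a shot count proportional to $\varepsilon^{-3}$, up to logarithms. This exponent is optimal among black-box methods with cost polynomial in the number of gates. For circuits with bounded light-cone overlap, the full Euclidean complexity is $\tilde\Theta(P^2\Delta/\varepsilon^3)$.

Two gaps in the dependence on $P$ remain. For deep circuits, the Euclidean bounds differ by $\sqrt\chi\le\sqrt P$. For the largest gradient element, Theorem 2 at tolerance $\sqrt P\varepsilon$ gives $\tilde\Omega(\sqrt P\Delta/\varepsilon^3)$ in its range of validity, against the upper bound $\tilde O(P\Delta/\varepsilon^3)$.

The lower bound uses a nonlocal hidden measurement. It does not cover optimizers that read the circuit description or measure other observables. The upper bounds assume unbiased shots and allow the angles to change on every shot. The constants are conservative and we have not tested the method numerically, so its performance at practical tolerances remains to be determined.
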